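\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\IC}{\mathbf{I}C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\intv}{\mathrm{int}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\nul}{\nearrow}
\newenvironment{pf}{\noindent{\bf Proof}.}{$\ \ \Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Manifolds and causally simple spacetimes\\ from a countable order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To any countable set with a transitive relation that interpolates in both directions, we attach a space of \emph{regular ideals}, defined from the relation alone. This space is always locally Euclidean. When the set is dense in a causally simple spacetime and the relation is chronology, it is that spacetime. No such reconstruction exists for causally continuous spacetimes.
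\end{abstract}

\section{Introduction}

In~\cite{mp}, Martin and Panangaden recovered a globally hyperbolic spacetime from the relation $I^+$ on a countable dense subset $C$. They completed the intervals of $C$ to a domain $\IC$ and showed that spacetime is its space of maximal elements. Their theorem has two limitations. Without global hyperbolicity, $\max(\IC)$ can be the wrong space, as it is for anti-de Sitter spacetime. And $\max(\IC)$ is known to be a manifold only because $C$ was taken from one. They asked which constraints on an abstract $C$ would make it a manifold.

Here we deal with both by singling out an open set $\reg(C)\subseteq\max(\IC)$ in order theoretic terms. We prove:
\begin{enumerate}
\item[(i)] For every $C$, the space $\reg(C)$ is locally Euclidean (Theorem~\ref{abstractmain}). This gives constraints of the kind requested, and they hold in every globally hyperbolic spacetime. They involve no metric, measure or bound on dimension.
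\item[(ii)] If $C$ is dense in a causally simple spacetime $\M$, then $\reg(C)\simeq\M$ (Theorem~\ref{main}). One step lower in the causal hierarchy, $C$ no longer determines $\M$ (Example~\ref{sharp}).
\end{enumerate}

The reconstruction theorems known to us all need global hyperbolicity. Braun~\cite{braun} extends chronology preserving maps from dense sets under causal continuity and future chronocompleteness, but Minguzzi~\cite{complete} has shown that the latter is equivalent to global hyperbolicity. Minguzzi~\cite{posets} has also characterized causal continuity and causal simplicity by bicontinuity. Those characterizations concern the order on all events, while our task is to decide which ideals of a countable set are events.

Axiomatic treatments of light go back at least to~\cite{kp,eps}; in~\cite{eps}, radar coordinates are postulated to be charts. Borchers and Sen~\cite{bs,bsbook} start from a set with a given family of light rays, and the clocks and flows of our Section~\ref{light} are constructions of the kind they use. They also argue that their locally compact spaces are locally Euclidean. As we understand it, that step rests on star-shapedness and an embedding in a Euclidean space of higher dimension. We do not see how this produces open charts, and we do not use it. The point is delicate: our axiom on rays holds locally in $\reals\times G$ for any Busemann $G$-space $G$, so a manifold theorem based on rays alone contains Busemann's problem of the finite dimensionality of $G$-spaces.

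Fujioka and Gu~\cite{fg} recently proved that $G$-spaces with convex small balls are manifolds. We take from that setting the plan of finding one chart by convexity and moving it around by homogeneity. A poset, however, has no distance and no spacelike geodesics to prolong. Our first chart comes instead from a fixed point argument.

\section{Posets, intervals and ideals}

In a poset, $x\ll y$ means that every directed set with a supremum above $y$ has a member above $x$. The poset is \emph{continuous} if each $y$ is a directed supremum of elements $x\ll y$. It is \emph{bicontinuous} if its opposite is continuous as well, with the opposite relation $\ll$. The sets $(a,b)=\{x:a\ll x\ll b\}$ are then a basis for the \emph{interval topology}. A bicontinuous poset is \emph{globally hyperbolic} if every $[a,b]=\{x:a\leq x\leq b\}$ is compact.

Spacetimes are smooth, connected, time oriented and of dimension at least two. A spacetime is \emph{causally simple} if it is causal and $J^+$ is closed; it is then strongly causal~\cite{lrr}. A \emph{manifold} is a second countable, locally Euclidean Hausdorff space. We use the following from~\cite{mp} (see also~\cite{posets}).

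\begin{theorem}
A globally hyperbolic poset is locally compact Hausdorff and its order is closed. A globally hyperbolic spacetime ordered by $J^+$ is such a poset, with $\ll\;=I^+$ and with the manifold topology as its interval topology.
\end{theorem}

In a globally hyperbolic poset, $\ll$ is open, $w\leq x\ll y\leq z$ implies $w\ll z$, and every neighborhood of $x$ contains points $a,b$ with $a\ll x\ll b$. These facts and time reversal will be used without comment. For sets, $A\ll B$ means that $a\ll b$ for all $a\in A$ and $b\in B$.

\begin{definition}\em
A \emph{two-sided basis} is a countable nonempty set $C$ with a transitive relation $\ll$ such that, for $x\in C$ and finite, possibly empty, $F\subseteq C$,
\[F\ll x\Rightarrow(\exists y)\,F\ll y\ll x\quad\&\quad x\ll F\Rightarrow(\exists y)\,x\ll y\ll F.\]
\end{definition}

A countable dense subset of a spacetime, with $I^+$, is an example. Following~\cite{mp}, let $\intv(C)$ be the set of pairs $\pr{a,b}$ with $a\ll b$, and put $\pr{a,b}\ll\pr{c,d}$ when $a\ll c$ and $d\ll b$. An \emph{ideal} is a nonempty lower set in which any two members are $\ll$ some member. The domain $\IC$ is the set of ideals of $\intv(C)$ under inclusion.

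The ideals of $\intv(C)$ are exactly the products $\xi=L_\xi\times R_\xi$, where $L_\xi$ is an ideal of $C$, $R_\xi$ is an ideal of its opposite, and $L_\xi\ll R_\xi$. The relative Scott topology on $\max(\IC)$ has the countable basis~\cite{aj}
\[N_{ab}=\{\xi\in\max(\IC):\pr{a,b}\in\xi\}.\]
On $\max(\IC)$ we define
\[\xi\leq\eta\equiv L_\xi\subseteq L_\eta\quad\&\quad\xi\prec\eta\equiv R_\xi\cap L_\eta\neq\emptyset.\]
For $p\ll q$, the set $C_{pq}=\{c\in C:p\ll c\ll q\}$ is again a two-sided basis.

\begin{lemma}\label{restrict}
The map $\xi\mapsto\xi\cap\intv(C_{pq})$ is a homeomorphism from $N_{pq}$ onto $\max(\IC_{pq})$.
\end{lemma}
\begin{pf}
If an ideal $\xi$ contains $\pr{p,q}$, then $\xi\cap\intv(C_{pq})$ is cofinal in $\xi$. So restriction is an order isomorphism from the upper set of such ideals onto $\IC_{pq}$, with downward closure as its inverse. It matches the sets $N_{ab}$ with $a,b\in C_{pq}$, and these form a basis on each side.
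\end{pf}

\section{Global hyperbolicity from a countable set}

Our first step is to recognize the dense subsets of globally hyperbolic posets from the inside.

\begin{definition}\em
A pair $\pr{c,d}$ \emph{resolves} $\pr{a,b}$ if
\[(b\ll d\Rightarrow a\ll c)\quad\&\quad(c\ll a\Rightarrow d\ll b).\]
A two-sided basis is \emph{precompact} if, for all $p\ll q$ and all finite $E\subseteq\intv(C)$, the set $C_{pq}$ is covered by finitely many sets $C_{cd}$ such that $\pr{c,d}$ resolves every member of $E$.
\end{definition}

\begin{theorem}\label{precompact}
For a two-sided basis $C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is precompact.
\item[(ii)] There is a map $j$ from $C$ onto a dense subset of a globally hyperbolic poset $X$ with $a\ll b\Leftrightarrow j(a)\ll j(b)$.
\end{enumerate}
In this case $(\max(\IC),\leq)$ is globally hyperbolic, its relation $\ll$ is $\prec$, and its interval topology is the Scott topology. For any $X$ as in (ii), the map
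\[x\mapsto\hat x=\{\pr{a,b}:j(a)\ll x\ll j(b)\}\]
is an order isomorphism, hence a homeomorphism, from $X$ onto $\max(\IC)$.
\end{theorem}
\begin{pf}
(ii) $\Rightarrow$ (i). We suppress $j$. Let $x\in X$ and $a\ll b$. Either $a\ll x$ or $b\not\leq x$, and either $x\ll b$ or $x\not\leq a$. These conditions are open, so $\pr{c,d}$ resolves $\pr{a,b}$ whenever $c\ll x\ll d$ are close enough to $x$. Now use compactness of $[p,q]$.

(i) $\Rightarrow$ (ii). Call an ideal $\xi$ \emph{sharp} if for all $a\ll b$,
\[(b\ll R_\xi\Rightarrow a\in L_\xi)\quad\&\quad(L_\xi\ll a\Rightarrow b\in R_\xi).\]
For $\xi$ sharp and $\eta$ any ideal, this gives
\begin{equation}\label{sharpeq}
(L_\eta\ll R_\xi\Rightarrow L_\eta\subseteq L_\xi)\quad\&\quad(L_\xi\ll R_\eta\Rightarrow R_\eta\subseteq R_\xi).
\end{equation}
In particular, sharp ideals are maximal. An ideal that contains a resolving pair for each $\pr{a,b}$ is sharp. Thus $\hat e=\{\pr{a,b}:a\ll e\ll b\}$ is sharp for every $e\in C$.

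Let $(c_n)$ be a sequence in some $C_{pq}$. Pass to a subsequence along which each statement $a\ll c_n$ or $c_n\ll a$, for $a\in C$, is eventually true or eventually false. Let $L^0$ and $R^0$ be the sets of $a$ for which the first, respectively the second, is eventually true. By precompactness, any finitely many pairs are resolved by a single $\pr{c,d}\in L^0\times R^0$. Put
\[L=\{a:(\exists b\in L^0)\,a\ll b\}\quad\&\quad R=\{b:(\exists a\in R^0)\,a\ll b\}.\]
We claim $L\times R$ is a sharp ideal. If $a_i\ll b_i\in L^0$ for $i=1,2$, resolve both pairs by $\pr{c,d}\in L^0\times R^0$. Since $b_i\ll d$, we get $a_i\ll c$, and interpolation shows $L$ is directed. If $a\ll b\ll R$, choose $a\ll b'\ll b$ and resolve $\pr{a,b'}$ by $\pr{c,d}\in L^0\times R^0$. As $R_{\hat d}\subseteq R$ and $\hat d$ is sharp, $b'\ll d$. Hence $a\ll c$, so $a\in L$. The other half is dual. Note that $\hat c_n$ converges to $L\times R$.

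Given an ideal $\eta$, apply this to $c_n\in C_{a_nb_n}$, where $\pr{a_n,b_n}$ is an increasing cofinal sequence in $\eta$. Then $\eta\subseteq L\times R$. So all maximal ideals are sharp, and (\ref{sharpeq}) gives, on $\max(\IC)$,
\[\xi\leq\eta\ \Leftrightarrow\ L_\xi\ll R_\eta\ \Leftrightarrow\ R_\eta\subseteq R_\xi.\]
Thus $\leq$ is a partial order, and the middle condition shows it is closed. The relation $\prec$ is open, is contained in $\leq$, and absorbs $\leq$ on both sides. Also $\hat a\prec\xi\prec\hat b$ iff $\pr{a,b}\in\xi$, and $\hat a\prec\hat b$ iff $a\ll b$.

If $\pr{a,b}\ll\pr{c,d}$, then $N_{cd}\subseteq[\hat c,\hat d]\subseteq N_{ab}$. So $\max(\IC)$ is Hausdorff, regular and second countable, hence metrizable. The $\hat c$ with $c\in C_{pq}$ are dense in $N_{pq}$, and each sequence of them has a convergent subsequence. Therefore $N_{pq}$ has compact closure, and all intervals $[\xi,\eta]$ are compact.

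A directed set with a supremum converges to it as a net: a tail lies in a compact interval, and every cluster point is the supremum because $\leq$ is closed. As $\prec$ is open, $\xi\prec\eta$ implies $\xi\ll\eta$. Conversely, $\eta$ is the directed supremum of $\{\hat a:a\in L_\eta\}$, so $\xi\ll\eta$ gives $\xi\leq\hat a\prec\eta$ for some $a$. With the dual argument, the poset is bicontinuous and $\ll\;=\;\prec$. Its open intervals are open and include the $N_{ab}$, so the two topologies agree. This proves (ii), with $j(e)=\hat e$.

Finally, let $X$ be as in (ii). By the first paragraph each $\hat x$ is sharp, hence maximal. Each ideal $\xi$ is contained in $\hat x$ for any $x\in\bigcap\{[a,b]:\pr{a,b}\in\xi\}$, and this intersection is nonempty by compactness. By density, $x\leq y$ iff $L_{\hat x}\subseteq L_{\hat y}$.
\end{pf}

Precompactness alone is far from producing a manifold.

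\begin{example}\label{product}\em
Let $(Z,\rho)$ be a metric space with compact closed balls. Order $\reals\times Z$ by $(s,x)\leq(t,y)\equiv\rho(x,y)\leq t-s$. The argument with nets just given shows this poset is globally hyperbolic, with $\ll$ given by strict inequality. So $\max(\IC)$ can be the product of $\reals$ with a tripod, a Cantor set or the Hilbert cube.
\end{example}

\section{Light in the abstract}\label{light}

In a globally hyperbolic poset, write $x\nul y$ if $x<y$ but not $x\ll y$. This is the horismos relation of~\cite{kp}. A \emph{null chain} is a chain in which $x<y$ implies $x\nul y$, and a \emph{ray} is a maximal null chain. Every null chain lies in a ray. We say $z$ is \emph{between} $x$ and $y$ if for all $a$ and $b$,
\[(a\leq x,y\ \Rightarrow\ a\ll z)\quad\&\quad(x,y\leq b\ \Rightarrow\ z\ll b).\]
For instance, this holds when $x\ll z\ll y$.

\begin{definition}\label{optical}\em
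A second countable globally hyperbolic poset is \emph{optical} if
\begin{enumerate}
\item[(i)] each ray is a densely ordered chain without endpoints, and distinct rays have at most one point in common;
\item[(ii)] any two incomparable points have a point between them.
\end{enumerate}
\end{definition}

The first axiom says that light does not stop, branch or refocus. The second expresses strict convexity of light cones in spacelike directions. Both hold in Example~\ref{product} when $Z$ is a finite dimensional space with a strictly convex norm. They also hold locally in spacetime.

\begin{proposition}\label{local}
Let $C$ be dense in a strongly causal spacetime $(\M,g)$. Each event $x_0$ lies in a set $U=I^+(p)\cap I^-(q)$, with $p,q\in C$, which is a globally hyperbolic spacetime and an optical poset.
\end{proposition}
\begin{pf}
Let $\N$ be a convex normal neighborhood of $x_0$ and $T$ a timelike vector field. For $a,y\in\N$ put $\sigma_a(y)=\frac12g(\exp_a^{-1}y,\exp_a^{-1}y)$. Let $k$ be the gradient of $\sigma_a$ and $H$ its Hessian. The Gauss lemma gives $g(k,k)=2\sigma_a$, and differentiating gives $H(k,\cdot)=g(k,\cdot)$. At $y=a$ we have $H=g$. So after shrinking $\N$, $H$ is positive definite on $T^\perp$ for all $a,y\in\N$.

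We claim that a spacelike geodesic in $J^+_\N(a)$ has its interior points in $I^+_\N(a)$. Otherwise $\sigma_a$ attains its maximum $0$ at an interior point $y$, where the tangent $v$ satisfies $g(k,v)=0$ and $H(v,v)\leq0$. This rules out $y=a$, so $k$ is null. Write $v=w+\alpha k$ with $w\perp T$. Then $g(k,w)=0$ and $w\neq0$, so $H(v,v)=H(w,w)>0$, a contradiction.

Consider the pairs of points of $I^+_\N(a)$ whose connecting geodesic stays in $I^+_\N(a)$. They form a nonempty open subset of the connected space $I^+_\N(a)^2$. This subset is also closed: a limiting geodesic lies in $J^+_\N(a)$, the claim applies if it is spacelike, and otherwise it lies in the causal future of one of its endpoints. So $I^+_\N(a)$ is geodesically convex, and by taking limits so is $J^+_\N(a)$. The same holds for pasts.

By strong causality, $x_0$ has a causally convex open neighborhood with compact closure in $\N$. Choose $p\ll x_0\ll q$ in it, with $p,q\in C$. Then $U=I^+_\N(p)\cap I^-_\N(q)$, the causal relations of $U$, $\N$ and $\M$ agree on $U$, and causal diamonds in $U$ are compact. So $U$ is globally hyperbolic, and it is geodesically convex.

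Incomparable points of $U$ are joined by a spacelike geodesic in $U$, whose midpoint is between them by convexity and the claim. Next, $x\nul y$ holds iff the geodesic from $x$ to $y$ is future null. A null geodesic with a corner has chronologically related ends, so the rays of $U$ are its inextendible null geodesics. These are open arcs, each determined by any two of its points.
\end{pf}

For the rest of this section and the next, $X$ is an optical poset. It is metrizable, and we fix a compatible metric $\rho$. By Theorem~\ref{levin} we may also fix a continuous $t:X\rightarrow\reals$ with $t(x)<t(y)$ whenever $x<y$. We call $t(x)$ the \emph{time} of $x$.

Each $x$ has some $y$ with $x\nul y$, so $x\ll x$ never holds. For $x\nul y$, let $\ell(x,y)$ be the ray through both points, and let $\lambda(x,y,s)$ be its point of time $s$, if there is one.

\begin{lemma}\label{rays}\mbox{}
\begin{enumerate}
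\item[(i)] A ray is closed, contains $[x,y]$ when it contains $x$ and $y$, and is mapped by $t$ homeomorphically onto an open interval.
\item[(ii)] If $x\ll y$, there is $m$ with $x\nul m\nul y$.
\item[(iii)] The map $\lambda$ is continuous, and its domain is open in $\{(x,y):x\nul y\}\times\reals$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Since $\leq$ is closed and $\ll$ is open, the closure of a null chain is a null chain. If $x\nul y$ and $z\in[x,y]$, then $\{x,z,y\}$ is a null chain, so $z\in\ell(x,y)$. Thus $[x,y]$ is a compact, densely ordered chain, which $t$ maps homeomorphically onto $[t(x),t(y)]$. Rays have no endpoints, so (i) follows.

(ii) A ray through $x$ has a last point $m$ in the compact set $[x,y]$. The ray continues past $m$, so $m\not\ll y$. Since $x\ll y$, the point $m$ is neither $x$ nor $y$.

(iii) Let $x_n\nul y_n$, and let $(x_n,y_n,s_n)$ converge to a point $(x,y,s)$ of the domain. Write $\ell_n$ and $\ell$ for the rays. A cluster point of any sequence $z_n\in\ell_n$ forms a null chain with $x$ and $y$, so it lies on $\ell$. Choose $e\in\ell$ with $t(e)>s,t(x)$, and choose $b\gg e$. For large $n$, the ray $\ell_n$ has a last point $e_n$ in $[x_n,b]$, and $e_n\not\ll b$. The $e_n$ stay in a compact set. Their cluster points are on $\ell$ and are not $\ll b$, so they are later than $e$. Hence eventually $t(e_n)>s_n$. With the dual argument, $\lambda(x_n,y_n,s_n)$ is eventually defined and lies in a fixed compact interval. Its only possible cluster point is $\lambda(x,y,s)$.
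\end{pf}

\begin{definition}\em
A \emph{clock} is a continuous map $\gamma$ from a compact real interval to $X$ such that $t(\gamma(s))=s$, and $\gamma(s)\ll\gamma(s')$ for $s<s'$. We identify it with its image.
\end{definition}

\begin{lemma}\label{clocks}
If $x\ll y$, there is a clock from $x$ to $y$. Every point lies on at least two rays.
\end{lemma}
\begin{pf}
Choose $x\ll x'\ll y'\ll y$ with $x'$ near $x$ and $y'$ near $y$. By Lemma~\ref{rays}, $t$ takes every value from $t(x')$ to $t(y')$ on $[x',y']$. So some $z\in(x,y)$ has time $\frac12(t(x)+t(y))$. Repeated bisection gives a $\ll$-chain with a dense set of times. Its closure is a compact chain, which $t$ maps homeomorphically onto $[t(x),t(y)]$. Any two of its points are separated by two bisection points, so it is a clock.

Given $x$, choose $c\ll x\nul b$. Take $y\in(c,b)$ so near $b$ that $y\not\leq x$. Let $a$ be the last point below $x$ on a clock from $c$ to $y$. Then $a\not\ll x$ and $a\ll b$. Hence $a\nul x$ and $a\notin\ell(x,b)$.
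\end{pf}

Clocks can be concatenated, so they can be made to pass through any finite $\ll$-chain. For a clock $\gamma$ from $p$ to $q$ and a point $y\in(p,q)$, define the \emph{radar times}
\[u(y)=\max\{s:\gamma(s)\leq y\}\quad\&\quad v(y)=\min\{s:y\leq\gamma(s)\}.\]
Then
\begin{equation}\label{radar}
\gamma(s)\leq y\Leftrightarrow s\leq u(y)\quad\&\quad\gamma(s)\ll y\Leftrightarrow s<u(y),
\end{equation}
and dually for $v$. So $u$ and $v$ are monotone and continuous on $(p,q)$. Put $y^-=\gamma(u(y))$ and $y^+=\gamma(v(y))$. If $y\in\gamma$, both equal $y$. If not, they are the unique points of $\gamma$ with $y^-\nul y$ and $y\nul y^+$.

\begin{lemma}\label{flow}
If $x\leq y$, there is a homeomorphism from an open neighborhood of $x$ onto one of $y$ which takes $x$ to $y$.
\end{lemma}
\begin{pf}
By Lemma~\ref{rays}(ii) we may assume $x\nul y$. Choose $a<x$ on $\ell(x,y)$, and a clock $\gamma$ through $a$ from some $p\ll a$ to some $q\gg y$. For $\tau\in\reals$ put
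\[\phi_\tau(z)=\lambda(z^-,z,t(z)+\tau).\]
Let $D_\tau$ be the set of $z\in(p,q)\setminus\gamma$ for which this point exists, lies in $(p,q)$ and is later than $z^-$. By Lemma~\ref{rays}(iii), $D_\tau$ is open and $\phi_\tau$ is continuous on it. Since $z^-\nul\phi_\tau(z)$, we have $\phi_\tau(z)\notin\gamma$ and $\phi_\tau(z)^-=z^-$. So $\phi_\tau:D_\tau\rightarrow D_{-\tau}$ has inverse $\phi_{-\tau}$. Now take $\tau=t(y)-t(x)$ and note that $x^-=a$.
\end{pf}

\section{Coordinates from causality}

We now show that finitely many radar times give a chart somewhere in any open interval. Fix $p\ll c\ll d\ll q$ and let $K=[c,d]$. In this section, clocks used for radar times run from $p$ to $q$. The first lemma stands in for the antipodal map of a sphere.

\begin{lemma}\label{antipode}
For each $x\in(c,d)$ there are $\delta>0$ and a continuous map $h:K\setminus\{x\}\rightarrow K$ with $\rho(h(y),y)\geq\delta$ for all $y$.
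\end{lemma}
\begin{pf}
Given a clock $\gamma$ through $c$ and $d$, and $y\in K$, consider the chain
\[(\gamma\cap[c,y^-])\ \cup\ [y^-,y]\ \cup\ [y,y^+]\ \cup\ (\gamma\cap[y^+,d]).\]
It has exactly one point $P_\gamma(y,s)$ of each time $s\in[t(c),t(d)]$. The map $P_\gamma$ has closed graph and values in the compact set $K$, so it is continuous.

\emph{Step 1: paths that avoid $x$.} Choose $b_1,b_2\in(c,d)$ with $x\nul b_i$, on different rays through $x$. Let $\gamma_i$ be a clock through $c,b_i,d$, with radar time $u_i$. Then $x\notin\gamma_i$, so $u_i(x)<t(x)$. Fix $s_0<s_1<t(x)$ such that $s_0$ exceeds $u_1(x)$, $u_2(x)$ and all times in the compact set $\{z\in[c,x]:c\not\ll z\}$. Every ray through $x$ meets this last set, so it also meets the compact set
\[S=\{a\in K:t(a)=s_0\ \&\ a\nul x\}.\]
For $a\in S$, put $a'=P_{\gamma_1}(a,s_1)$ and
\[\Gamma(a,s)=\begin{cases}P_{\gamma_1}(a,s)&\mbox{if }t(c)\leq s\leq s_1,\\ P_{\gamma_2}(a',s)&\mbox{if }s_1\leq s\leq t(d).\end{cases}\]
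Then $\Gamma$ is continuous, and $\Gamma(a,\cdot)$ is a chain from $c$ through $a$ to $d$.

Suppose this chain contained $x$. Then $a<a'<x$ all lie on $\ell=\ell(a,x)$. By the choice of $s_0$, neither clock meets $[a,x]$. So $a'\in[a,a^+]$, where $a^+$ is taken on $\gamma_1$. This puts $a^+$ on $\ell$, beyond $x$, and hence $a^+=b_1$. Likewise $x\in[a',(a')^+]$, where $(a')^+$ is taken on $\gamma_2$, and this puts $b_2$ on $\ell$. That contradicts the choice of $b_1$ and $b_2$. So the image of $\Gamma$ is a compact subset of $K\setminus\{x\}$.

\emph{Step 2: opposite directions.} Let $\Omega$ be the set of points of $K$ incomparable with $x$. Take a clock through $c,x,d$. For $y\in\Omega$ we have $y\nul y^+$ and $x\ll y^+$. The first point $m(y)$ of the arc $[y,y^+]$ that is above $x$ satisfies $x\nul m(y)$. No other point of the arc does, since two of them would put $x$ on $\ell(y,y^+)$. Thus $m:\Omega\rightarrow K$ has closed graph and is continuous. So is
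\[\alpha:\Omega\rightarrow S,\qquad\alpha(y)=\lambda(x,m(y),s_0).\]
The points $y$ and $\alpha(y)$ are incomparable. Indeed, $y\leq\alpha(y)$ would give $y\leq x$, while $\alpha(y)\leq y$ would put $y$ in $[\alpha(y),m(y)]$, a chain containing $x$. So the chain $\Gamma(\alpha(y),\cdot)$ avoids $y$.

\emph{Step 3: the map.} The sets $\{y\in K:y>x\}$ and $\{y\in K:y<x\}$ are disjoint and closed in $K\setminus\{x\}$. Choose a continuous $\tau:K\setminus\{x\}\rightarrow[t(c),t(d)]$ equal to $t(c)$ on the first and $t(d)$ on the second. Let $h=c$ on the first, $h=d$ on the second, and
\[h(y)=\Gamma(\alpha(y),\tau(y))\quad\mbox{for }y\in\Omega.\]
This is continuous on the relatively open set $\Omega$. It is continuous elsewhere because $t\circ h=\tau$, and $c$ and $d$ are the only points of the compact set $K$ with their times. It has no fixed point, and its image lies in a compact subset of its domain. A sequence along which $\rho(h(y),y)$ tends to $0$ would therefore cluster at a fixed point, so $\delta$ exists.
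\end{pf}

\begin{definition}\em
A \emph{signal} is a function on $K$ of the form $-u$ or $v$, for some clock. For a finite set $F$ of signals, $x\in(c,d)$ is \emph{$F$-critical} if no $z\in(c,d)$ has $f(z)<f(x)$ for all $f\in F$.
\end{definition}

The $F$-critical points form a closed subset of $(c,d)$. We write $F(y)$ for the vector $(f(y))_{f\in F}$, and for $r\in\reals^F$ we put
\[\Phi_r(y)=\max_{f\in F}\,(f(y)-r_f).\]
By (\ref{radar}), if $z$ is between two points $y,y'\in K$, then $z\in(c,d)$ and
\begin{equation}\label{convex}
f(z)<\max\{f(y),f(y')\}\quad\mbox{for every signal }f.
\end{equation}
The next lemma is where finite dimensionality comes from.

\begin{lemma}\label{critical}
For some finite $F$, the set of $F$-critical points has nonempty interior.
\end{lemma}
\begin{pf}
Given distinct $y,y'\in K$, some signal has $f(y)>f(y')$: take a clock through $y'$, and use $-u$ if $y'\not\leq y$ and $v$ if $y\not\leq y'$. By second countability, a sequence of signals $f_1,f_2,\ldots$ suffices for all pairs. Put $F_n=\{f_1,\ldots,f_n\}$. By Baire's theorem, it is enough to show that each $x\in(c,d)$ is $F_n$-critical for some $n$.

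Take $h$ and $\delta$ from Lemma~\ref{antipode}. By compactness, some $F=F_n$ satisfies
\begin{equation}\label{fine}
F(y)\leq F(y')\mbox{ coordinatewise}\ \Rightarrow\ \rho(y,y')<\delta
\end{equation}
for all $y,y'\in K$. Let $Q\subseteq\reals^F$ be a compact cube containing $F(K)$, and consider the compact set
\[G=\{(r,y)\in Q\times K:y\mbox{ minimizes }\Phi_r\mbox{ on }K\}.\]
By (\ref{convex}), no point is between two minimizers of $\Phi_r$. So the minimizers form a nonempty compact null chain. Each signal preserves or reverses the order, so this chain is order convex. It is therefore a point or an arc.

Suppose $x$ is not $F$-critical. Then it minimizes no $\Phi_r$, and $(r,y)\mapsto F(h(y))$ is a continuous map $G\rightarrow Q$. By Theorem~\ref{em}, it agrees somewhere with the projection: there is $(r,y)\in G$ with $r=F(h(y))$. Then $\Phi_r(y)\leq\Phi_r(h(y))=0$, that is, $F(y)\leq F(h(y))$. By (\ref{fine}), $\rho(y,h(y))<\delta$, a contradiction.
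\end{pf}

For finite nonempty $A,B\subseteq X$, let $[A,B]=\{z:A\leq z\leq B\}$ and $(A,B)=\{z:A\ll z\ll B\}$.

\begin{lemma}\label{body}
If $A\ll B$ and $[A,B]$ has more than one point, then $(A,B)$ is dense in $[A,B]$.
\end{lemma}
\begin{pf}
Let $y\in[A,B]$. First suppose a ray $\ell$ contains $y$ and another point $y'\in[A,B]$. It cannot meet both $A$ and $B$; say it misses $A$. Let $m$ be an interior point of its segment with ends $y$ and $y'$. If $a\nul m$ for some $a\in A$, then $\ell(a,m)$ contains the earlier of $y,y'$, so it equals $\ell$, which is impossible. Thus $A\ll m\leq B$, and points $z\ll m$ near $m$ lie in $(A,B)$. Letting $m$ tend to $y$ gives $y\in\Cl(A,B)$.

Otherwise, for every other $y'\in[A,B]$ there is a point between $y$ and $y'$, and any such point is in $(A,B)$. In particular $(A,B)\neq\emptyset$. Fix $a\in A$ and $b\in B$. On the nonempty compact set of triples $(e,e',z)$ with
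\[e,e'\in[a,b],\qquad y,z\in[e,e'],\qquad z\in\Cl(A,B),\]
minimize $t(e')-t(e)$. If $z\neq y$, a point $z_1$ between $y$ and $z$ lies in $(A,B)\cap(e,e')$. One of $e,e'$ differs from $y$. Moving it slightly toward $y$ along a ray or a clock, and replacing $z$ by $z_1$, contradicts minimality. So $y=z\in\Cl(A,B)$.
\end{pf}

\begin{proposition}\label{chart}
Some nonempty open $W\subseteq(c,d)$ is homeomorphic to an open subset of a Euclidean space.
\end{proposition}
\begin{pf}
Take $F$ of least cardinality in Lemma~\ref{critical}. The critical sets of its proper subsets are nowhere dense. So there is a nonempty open $W$ whose points are critical for $F$ and for no proper subset of $F$. Clocks are closed, and they are nowhere dense because each meets a ray at most once. We may thus assume that $W$ misses the clocks of $F$.

For $x\in W$, let $A_x$ consist of $c$ and the points $x^-$ on the clocks of the signals $-u\in F$. Let $B_x$ consist of $d$ and the points $x^+$ on the clocks of the signals $v\in F$. By (\ref{radar}),
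\begin{align*}
[A_x,B_x]&=\{z\in K:(\forall f\in F)\,f(z)\leq f(x)\},\\
(A_x,B_x)&=\{z\in(c,d):(\forall f\in F)\,f(z)<f(x)\}=\emptyset.
\end{align*}

\emph{Case 1: $A_x\ll B_x$ for some $x\in W$.} The condition is open, so we shrink $W$ until it holds throughout. Lemma~\ref{body} gives $[A_x,B_x]=\{x\}$ for $x\in W$. We claim that the continuous map
\[\pi:W\rightarrow\reals^F/\,\reals(1,\ldots,1)\]
induced by $F$ is injective and open. If $\pi(x)=\pi(y)$, then after interchanging the points if necessary, $F(y)\leq F(x)$. So $y\in[A_x,B_x]=\{x\}$.

Let $V\subseteq W$ be a compact neighborhood of $x$. Since $[A_x,B_x]=\{x\}$, there is $\varepsilon>0$ with $\Phi_{F(x)}\geq2\varepsilon$ on the boundary of $V$. If $|r_f-f(x)|<\varepsilon$ for all $f$, the minimum of $\Phi_r$ on $V$ is therefore attained at an interior point $y$. Put
\[F'=\{f\in F:f(y)-r_f=\Phi_r(y)\}.\]
Suppose $F'\neq F$. Then $y$ is not $F'$-critical. By Lemma~\ref{body}, applied to the subsets of $A_y$ and $B_y$ defined by $F'$, there are points arbitrarily near $y$ at which all $f\in F'$ are smaller than at $y$. Near enough to $y$, such points have a smaller value of $\Phi_r$, which is impossible. So $F'=F$, and $\pi(y)$ is the class of $r$. Thus $\pi(V)$ is a neighborhood of $\pi(x)$.

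\emph{Case 2: $A_x\ll B_x$ fails for all $x\in W$.} As $c\ll x\ll d$, the failure comes from two signals $-u$ and $v$, with clocks $\gamma$ and $\gamma'$, for which $x^-\not\ll x^+$. Here and below $x^-$ is taken on $\gamma$ and $x^+$ on $\gamma'$. Then $x$ is critical for this pair, so $F=\{-u,v\}$.

For each $x\in W$ we now have $x^-\nul x^+$, with $x$ on this ray. Hence $x^-\in(p,q)\setminus\gamma'$ and $x^+=(x^-)^+$. The formula
\[\psi(s,\tau)=\lambda(\gamma(s),\gamma(s)^+,\tau),\qquad s<\tau,\quad\gamma(s)\in(p,q)\setminus\gamma',\]
defines a continuous map on an open subset of $\reals^2$, and $\psi(u(x),t(x))=x$ on $W$. Conversely, if $x=\psi(s,\tau)\in W$, then $\gamma(s)\nul x$, so $(u(x),t(x))=(s,\tau)$. Thus $(u,t)$ is a homeomorphism from $W$ onto the open set $\psi^{-1}(W)$.
\end{pf}

\begin{theorem}\label{manifold}
Every optical poset is a manifold in its interval topology.
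\end{theorem}
\begin{pf}
Given $p\in X$, choose $p\ll c\ll d\ll q$. By Proposition~\ref{chart}, some $y\in(c,d)$ has a Euclidean neighborhood. By Lemma~\ref{flow}, so does $p$.
\end{pf}

\section{Spacetime from regular ideals}

\begin{definition}\em
Let $C$ be a two-sided basis. A pair $\pr{p,q}\in\intv(C)$ is \emph{regular} if $C_{pq}$ is precompact and the poset $\max(\IC_{pq})$ is optical. A maximal ideal is \emph{regular} if it contains a regular pair. The regular ideals form an open subspace $\reg(C)$ of $\max(\IC)$.
\end{definition}

Only the relation $\ll$ on $C$ enters this definition. The real numbers of the last two sections belong to the proofs.

\begin{theorem}\label{abstractmain}
For every two-sided basis $C$, the space $\reg(C)$ is second countable and locally Euclidean. If $C$ is precompact and all maximal ideals are regular, then $\max(\IC)$ is a manifold.
\end{theorem}
\begin{pf}
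For a regular pair, $N_{pq}$ is a manifold by Lemma~\ref{restrict} and Theorems~\ref{precompact} and~\ref{manifold}. These open sets cover $\reg(C)$. If $C$ is precompact, $\max(\IC)$ is Hausdorff by Theorem~\ref{precompact}.
\end{pf}

When $C$ comes from a spacetime, we need to know whether every regular ideal is an event. The next lemma shows that missing points can be detected by light.

\begin{lemma}\label{noholes}
Let $G$ be a dense open subset of an optical poset $X$. If $[x,y]\subseteq G$ whenever $x,y\in G$ and $x\nul y$, then $G=X$.
\end{lemma}
\begin{pf}
First, any pair $x\nul y$ in $X$ can be approximated by such pairs in $G$. Take a clock through $x$ whose radar times are defined near $y$. For $y_1\in G$ near $y$, the point $x_1=y_1^-$ is near $x$ and $x_1\nul y_1$. Now do the same with a clock through $y_1$. For $x_2\in G$ near $x_1$, we have $x_2\nul x_2^+$, and $x_2^+$ is near $y_1$, hence in $G$.

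Next, a ray that meets $G$ lies in $G$. If not, then up to time reversal there are $x\nul z$ with $x\in G$ and $z\notin G$. Choose $m>z$ on $\ell(x,z)$. By Lemma~\ref{rays}(iii), there is an open interval $V$ containing $m$ but not $z$ such that $\lambda(z,m',t(x))$ exists and lies in $G$ whenever $m'\in V$ and $z\nul m'$. No such $m'$ is in $G$, since the hypothesis would then give $z\in G$.

On a second ray through $m$, choose $y_1<m<y_2$ in $V$. The two rays meet only at $m$, so $z\not\leq y_1$ and $z\ll y_2$. These conditions are open, so by the first paragraph they also hold for a pair $y_1'\nul y_2'$ in $G\cap V$. The arc $[y_1',y_2']$ lies in $G\cap V$. But its first point $m'$ above $z$ satisfies $z\nul m'$, a contradiction.

Finally, any $z\in X$ has $z\ll y$ for some $y\in G$. Choosing $z\nul m\nul y$, we find $m\in G$ and then $z\in G$.
\end{pf}

\begin{theorem}\label{main}
Let $C$ be a countable dense subset of a strongly causal spacetime $\M$, with $\ll\;=I^+$. Then
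\[x\mapsto\hat x=\{\pr{a,b}\in\intv(C):a\ll x\ll b\}\]
is a homeomorphism from $\M$ onto a dense open subset of $\reg(C)$, and $x\ll y$ iff $\hat x\prec\hat y$. If $\M$ is causally simple, the map is onto:
\[\reg(C)\simeq\M.\]
If $\M$ is globally hyperbolic, then moreover $C$ is precompact and $\reg(C)=\max(\IC)$.
\end{theorem}
\begin{pf}
Let $U=I^+(p)\cap I^-(q)$ be as in Proposition~\ref{local}. Then $C_{pq}=C\cap U$ is dense in $U$. By Theorem~\ref{precompact} and Lemma~\ref{restrict}, $\pr{p,q}$ is regular and $x\mapsto\hat x$ is a homeomorphism from $U$ onto $N_{pq}$. If $x\in U$ and $\hat y=\hat x$, then $y\in U$, so $y=x$. We thus have an open embedding of $\M$ in $\reg(C)$. Its image is dense, since $N_{ab}$ contains $\hat e$ for $e\in C_{ab}$. Also $\hat x\prec\hat y$ says that $x\ll e\ll y$ for some $e\in C$, which is equivalent to $x\ll y$.

Let $\M$ be causally simple, and now let $\pr{p,q}$ be any regular pair. Identify $X=N_{pq}$ with the optical poset $\max(\IC_{pq})$, and $G=I^+(p)\cap I^-(q)$ with its image, a dense open subset of $X$. By Theorem~\ref{precompact}, the relation $\ll$ of $X$ restricts to $I^+$ on $G$. The order of $X$ is the closure of $\ll$, and by causal simplicity $J^+$ is the closure of $I^+$. Since $G$ is open in both spaces, the order of $X$ restricts to $J^+$ on $G$.

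If $x\nul y$ in $G$, there is therefore a causal curve of $\M$ from $x$ to $y$. It stays in $G$, and its image is a connected subset of the arc $[x,y]\subseteq X$ containing both ends. So $[x,y]\subseteq G$. Lemma~\ref{noholes} gives $G=X$, and hence every regular ideal is an event.

The last assertion follows from Theorem~\ref{precompact}, applied to $\M$ itself.
\end{pf}

The globally hyperbolic case is the reconstruction theorem of~\cite{mp}, together with the fact that the hypotheses of Theorem~\ref{abstractmain} hold there. In the causally simple case we also recover the light cones.

\begin{corollary}
Let $C\subseteq\M$ and $C'\subseteq\M'$ be countable dense subsets of causally simple spacetimes. Every isomorphism $(C,I^+)\rightarrow(C',I^+)$ extends uniquely to a homeomorphism $\M\rightarrow\M'$, and this is an isomorphism for $I^+$. In dimension at least three it is a smooth conformal isometry.
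\end{corollary}
\begin{pf}
The isomorphism induces a homeomorphism $\reg(C)\rightarrow\reg(C')$ that respects $\prec$ and the ideals $\hat e$ for $e\in C$. Apply Theorem~\ref{main}; uniqueness follows from density. An $I^+$-isomorphism between distinguishing spacetimes of dimension at least three is a smooth conformal isometry~\cite{hkm,malament} (see~\cite[Theorem 1.1]{braun} for this form).
\end{pf}

We close with two examples. The first shows that irregular ideals do have to be discarded, and the second that causal simplicity cannot be weakened to causal continuity.

\begin{example}\em
The strip $\reals\times(0,1)$ in two dimensional Minkowski space is conformal to anti-de Sitter spacetime and is causally simple. A countable dense subset $C$ is also dense in the globally hyperbolic poset $\reals\times[0,1]$ of Example~\ref{product}. So $\max(\IC)$ is the closed strip, while $\reg(C)$ is the open one. The boundary ideals are irregular because rays end there.
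\end{example}

\begin{example}\label{sharp}\em
Let $C$ be a countable dense subset of Minkowski space $\M$, and let $x\notin C$. Timelike curves can be deformed to miss $x$, so the chronology of $\M\setminus\{x\}$ is the restriction of that of $\M$. Both spacetimes are causally continuous, and they induce the same $(C,\ll)$. Only one of them is contractible. Hence no procedure recovers the topology of every causally continuous spacetime from the chronology of a countable dense subset.
\end{example}

\section{Conclusion and future work}

The domain of intervals determines more than globally hyperbolic spacetimes. Its regular ideals recover every causally simple spacetime, and they form a locally Euclidean space even when no spacetime is given. The hypotheses responsible are a finite covering condition, an incidence axiom for rays and a convexity axiom for cones. Finite dimensionality and coordinates are consequences.

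These conditions are sufficient for a topological manifold and locally necessary for a spacetime. They do not characterize Lorentzian geometry, since strictly convex norms satisfy them too, and we have not derived a differentiable structure from them. It would be interesting to find a further condition on the order that makes the charts of Proposition~\ref{chart} smoothly compatible. We also do not know whether axiom (ii) of Definition~\ref{optical} can be dropped from Theorem~\ref{manifold}.

\appendix
\section*{Appendix: Topology}
\setcounter{section}{1}
\setcounter{theorem}{0}

Two results from outside causality theory were used. The first is due to Levin~\cite{lev}.

\begin{theorem}\label{levin}
A second countable, locally compact Hausdorff space with a closed partial order has a continuous real function $t$ such that $x<y$ implies $t(x)<t(y)$.
\end{theorem}

The second is a special case of the coincidence theorem of Eilenberg and Montgomery~\cite{eilmont}, which allows any acyclic fibers.

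\begin{theorem}\label{em}
Let $G$ be a compact metric space, $Q$ a compact cube in $\reals^n$, and $\pi:G\rightarrow Q$ a continuous surjection whose fibers are points or arcs. For every continuous $\varphi:G\rightarrow Q$, there is $w\in G$ with $\varphi(w)=\pi(w)$.
\end{theorem}

\end{document}
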